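# Localization restores the Cooper instability in *d*-wave superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether disorder strong enough to localize the one-particle states can remove the instability toward uniform $d_{x^2-y^2}$ pairing. For the two-dimensional Anderson model we prove that it cannot. At almost every Fermi energy in the localized spectrum, the uniform $d$-wave susceptibility has a Cooper logarithm with a positive coefficient. There is then no critical disorder, and the normal phase does not reenter as $T\to0$. At strong disorder we derive a closed, asymptotically exact equation for $T_c$. For the reduced pairing Hamiltonian we prove $d$-wave long-range order at every coupling and determine the weak-coupling phase diagram.

PACS numbers: 74.20.Fg, 74.62.En, 72.15.Rn

---

The cuprates pair in the $d_{x^2-y^2}$ channel [1], and disorder drives underdoped samples from the superconducting state into an insulating one [2]. In the Abrikosov–Gor'kov (AG) theory [3], which starts from extended states, impurities cut off the Cooper logarithm of this channel and $T_c$ vanishes at a finite scattering rate. In two dimensions, however, the states are localized. For a uniform $s$-wave gap, localization leaves the logarithm intact [4]. Rojo and Balseiro (RB) [5] posed the corresponding $d$-wave problem. They expressed the uniform gap equation through the spectral function $g(\omega)$ of the pairing vertex. Within the self-consistent theory of localization they found that $g$ behaves like the conductivity and vanishes at $\omega=0$. This led to a generalized AG formula, reviewed in Ref. [6], in which superconductivity tolerates some localization but can be lost again on cooling.

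Later work has concentrated on nonuniform states. Spivak, Oreto and Kivelson [7] showed that $d$-wave puddles survive past the AG threshold and can order with global $s$-wave symmetry. Dodaro and Kivelson [8] argued that rare regions always raise the mean-field $T_c$. Feigel'man, Ioffe and Mézard [9] discussed tightly bound pairs with couplings of random sign. None of these mechanisms is an instability of the uniform $d$-wave channel.

Our aim is to treat that channel with no approximation in the disorder. We show that $g(\omega)$ contains a term proportional to $\delta(\omega)$, which the RB treatment misses. This term restores the Cooper logarithm and reverses their low-temperature conclusion. We then obtain the equation that replaces their formula at strong disorder, and go beyond the linearized theory to the ordered phase.

We work on the square lattice with

$$
H_0=-t\sum_{x,\delta}|x+\delta\rangle\langle x|+\sum_xV_x|x\rangle\langle x|,\qquad 
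D=\sum_{x,\delta}\epsilon_\delta|x+\delta\rangle\langle x| . \tag{1}
$$

The $V_x$ are independent and uniform on $[-W,W]$. The sum runs over $\delta=\pm\mathbf e_1,\pm\mathbf e_2$, with $\epsilon_{\pm\mathbf e_1}=-\epsilon_{\pm\mathbf e_2}=1$, so that $\|D\|=4$. With $h=H_0-\mu$, the Hamiltonian on an $L\times L$ square is

$$
H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-\frac U{L^2}B^\dagger B,\qquad 
B^\dagger=\sum_{x,y}D_{xy}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}. \tag{2}
$$

Up to a factor of two in $U$, this is the zero-momentum part of the RB interaction, which is the part that a uniform gap retains.

An overline denotes the disorder average, and $\operatorname{tr}X=\overline{\langle0|X|0\rangle}$ is the trace per site. It is cyclic, and we write $\|X\|_2^2=\operatorname{tr}X^\dagger X$. The trace of a product is bounded by the $\|\cdot\|_2$ norms of any two factors times the operator norms of the others. The letters $C$ and $c$ denote positive constants. The linearized gap equation is $U\chi(T_c)=1$, where

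$$
\chi(T)=2T\sum_{n\ge0}F(\omega_n),\qquad 
F(\omega)=\operatorname{tr}\left[(h-i\omega)^{-1}D\,(h+i\omega)^{-1}D\right], \tag{3}
$$

and $\omega_n=(2n+1)\pi T$. Since $|F|\le16/\omega^2$, we have $\chi\le4/T$. The band acts as the cutoff. An additional energy cutoff $\omega_D$ would change $\chi$ only by a bounded amount.

Let $I$ be an open interval of the band $[-W-4t,W+4t]$ in which $H_0$ almost surely has pure point spectrum. For large $W/t$ this holds throughout the band [10]. A recent preprint [11] establishes it throughout the band for every $W>0$, and we use that preprint only to enlarge $I$. We also use four standard facts.

1. The eigenvalues $\varepsilon_\nu\in I$ are almost surely simple [12], so the eigenstates $\varphi_\nu$ can be taken real.
2. The density of states obeys $0<N(E)\le1/2W$ almost everywhere in the band [13].
3. The spectral projections $P$ of $H_0$ obey $\int dV_0\,\langle0|P(X)|0\rangle\le|X|$ for any set of energies $X$ that does not depend on $V_0$ [14].
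4. For $0<s<1$ and large $W/t$, the resolvent of $H_0$ restricted to any set of sites obeys $\overline{|G_{xy}|^s}\le CW^{-s}(Ct/W)^{s|x-y|}$, uniformly in the energy [10].

We first show that, with probability one, *every eigenstate has* $D_{\nu\nu}=\langle\varphi_\nu|D|\varphi_\nu\rangle\ne0$. Consider the cross formed by the origin and its four neighbors. Fix the potentials outside the cross, and fix an energy $E$ that is not an eigenvalue of $H_0$ restricted to the outside. This excludes only countably many $E$. Call the four potentials $(V_\delta)$ *bad* if there is a real, square-summable $\psi$ with $\psi(0)=1$ and $\langle\psi|D|\psi\rangle=0$ that solves the Schrödinger equation at energy $E$ on every site except the origin.

The origin has no neighbor outside the cross. The outer part of $\psi$ is therefore a linear function of the vector $w=(\psi(\delta))$, defined on some subspace of $\mathbb R^4$, and

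$$
\langle\psi|D|\psi\rangle=2\sum_\delta\epsilon_\delta w_\delta+Q(w),\qquad 
(V_\delta-E)\,w_\delta=t+\ell_\delta(w), \tag{4}
$$

with $Q$ a quadratic form and $\ell_\delta$ linear. Either the subspace is proper, or the first expression is a nonzero polynomial on $\mathbb R^4$. In both cases the vectors $w$ that can occur for bad potentials form a null set. Where all $w_\delta\ne0$, the second relation makes $(V_\delta)$ a smooth function of $w$, and smooth maps preserve null sets. Suppose instead that some components of $w$ vanish. Their equations read $\ell_\delta(w)=-t$, which confines the other components to a proper affine subspace. The potentials belonging to those other components then lie in a null set as well. Bad potentials thus have probability zero.

By Fubini's theorem, for almost every choice of the $V_x$ with $x\ne0$, the set $X$ of energies at which such a $\psi$ exists has $|X|=0$. This set does not depend on $V_0$, so $\langle0|P(X)|0\rangle=0$ almost surely by fact 3. An eigenstate with $\varphi_\nu(0)\neq0$ and $D_{\nu\nu}=0$ would contradict this. Translating the origin proves the claim.

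We define the distribution $p_E$ of the diagonal elements at energy $E\in I$ by

$$
\overline{\sum_\nu\varphi_\nu(0)^2\,\delta(E-\varepsilon_\nu)\,\delta(q-D_{\nu\nu})}=N(E)\,p_E(q), \tag{5}
$$

and write $\langle\cdots\rangle$ for the average over $q$ with $p_\mu$. By what we have just proved,

$$
a=N(\mu)\langle q^2\rangle>0 \tag{6}
$$

for almost every $\mu\in I$. In the notation of RB, $g(\omega)$ contains the term $\langle q^2\rangle\delta(\omega)$, a conserved weight of the kind studied by Mazur [15].

Next we show that the off-diagonal elements are negligible at low frequency. Write $D=D^0+D'$, where $D^0=\sum_{\varepsilon_\nu\in I}D_{\nu\nu}|\varphi_\nu\rangle\langle\varphi_\nu|$, and set

$$
M(X\times X')=\operatorname{tr}[P(X)D'P(X')D'].
$$

This is a positive symmetric measure whose marginal has density at most $32/W$. For a partition of $I$ into intervals $X_j$ we have $\sum_jM(X_j\times X_j)=\|\sum_jP(X_j)D'P(X_j)\|_2^2$. The operator inside the norm is bounded and tends strongly to zero as the partition is refined, because the eigenvalues are simple and $D'_{\nu\nu}=0$. Hence $M$ gives no weight to the diagonal of $I\times I$.

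Let $m_k(E)$ be the marginal density of $M$ restricted to $|E-E'|\le1/k$. It follows that $m_k(E)$ decreases to zero for almost every $E\in I$. We call $\mu\in I$ *regular* if (6) holds, $m_k(\mu)\to0$, and $\mu$ is a Lebesgue point of every $m_k$ and of every moment $N(E)\int q^kp_E(q)\,dq$. Almost every $\mu\in I$ is regular.

At a regular $\mu$, the square $[\mu-\rho,\mu+\rho]^2$ has $M$-measure $o(\rho)$. Also, by polynomial approximation in $q$,

$$
\lim_{\omega\to0}\frac1\omega\int_I dE\,N(E)\int dq\,p_E(q)\,\Psi\!\left(\frac{E-\mu}\omega,q\right)=N(\mu)\int dx\,\langle\Psi(x,q)\rangle \tag{7}
$$

for any continuous $\Psi$ with $|\Psi|\le C/(1+x^2)$.

Put $R=(h^2+\omega^2)^{-1/4}$ and $b=RDR$, and define $b^0$ and $b'$ in the same way from $D^0$ and $D'$. The Schwarz inequality and fact 2 give

$$
\|b\|,\ \|b^0\|\le\frac4\omega,\qquad \|b\|_2^2,\ \|b^0\|_2^2\le\frac C\omega . \tag{8}
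$$

For the off-diagonal part, with $\xi=E-\mu$ and $\xi'=E'-\mu$,

$$
\omega\|b'\|_2^2=\int\frac{\omega\,M(dE,dE')}{\sqrt{\xi^2+\omega^2}\sqrt{\xi'^2+\omega^2}}\ \longrightarrow\ 0\qquad(\omega\to0). \tag{9}
$$

Indeed, for fixed $K$ the region $|\xi|,|\xi'|\le K\omega$ contributes $o(1)$. The rest contributes at most $CK^{-1/2}$, by the Schwarz inequality and the bound on the marginal.

Now $(h-i\omega)^{-1}=RuR$, where $u$ is a unitary function of $h$, so $F=\operatorname{tr}(ubu^\dagger b)$. By (8) and (9), replacing $b$ with $b^0$ changes $F$ by $o(1/\omega)$. Since $b^0$ commutes with $u$, Eq. (7) gives

$$
\Phi(\omega)\equiv\omega F(\omega)\longrightarrow\pi a\qquad(\omega\to0). \tag{10}
$$

The function $\Phi$ is analytic for $\operatorname{Re}\omega>0$, where $|\Phi|\le C|\omega|/\operatorname{Re}\omega$. Cauchy's estimate shows that $\omega^2\Phi''$ is bounded on the positive axis. Vitali's theorem, applied to $z\mapsto\Phi(\omega z)$, shows that $\omega\Phi'$ and $\omega^2\Phi''$ vanish as $\omega\to0$.

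From (3), $\pi T\chi'(T)=2\pi T\sum_n\Phi'(\omega_n)$. This is a midpoint sum for $\int_0^\infty\Phi'\,d\omega=-\pi a$. The error from each cell vanishes as $T\to0$, and for the $n$th cell, $n\geq1$, it is at most $C/n^2$. Dominated convergence gives our first result.

> **Result 1.** For every regular $\mu$, and hence for almost every $\mu\in I$,
> $$\lim_{T\to0}T\frac{d\chi}{dT}=-a<0,\qquad\text{so that}\qquad \chi(T)\sim a\ln\frac tT . \tag{11}$$
> The gap equation has a solution $T_c>0$ for every $U>0$. For small $U$ the solution is unique, and $\ln(t/T_c)\sim1/(aU)$.

The last two statements follow from (11), the continuity of $\chi$, and $\chi\le4/T$.

We now evaluate $\chi$ at strong disorder, where the localization length is shortest. Take any $|\mu|\le W/2$, regular or not, and set $t=1$. In this calculation the constants do not depend on $W$, $\mu$, $\omega$ or $T$. We write $h=v-A$, with $v_x=V_x-\mu$ and $A$ the adjacency operator. We also put $G=(h-i\omega)^{-1}$ and $\Gamma(z)=\overline{(v_0-z)^{-1}}$.

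For $\omega\ge8$, expand $G$ in powers of $A$ around $\hat g=(v-i\omega)^{-1}$. The zeroth order of $F$ is $4|\Gamma(i\omega)|^2$, and odd orders vanish because the lattice is bipartite. Order $k\ge2$ consists of $k+1$ cyclic products, each with $k+2$ factors $\hat g$ or $\hat g^\dagger$ separated by $A$ or $D$. Each product contains two disjoint groups such as $\hat gA\hat g$, for which $\|\hat gA\hat g\|_2=2\,\overline{|\hat g_{00}|^2}\le\pi/W\omega$. The other factors have total norm at most $4^k\omega^{2-k}$. Summing over $k$,

$$
\left|F(\omega)-4|\Gamma(i\omega)|^2\right|\le\frac C{W^2\omega^2}\qquad(\omega\ge8). \tag{12}
$$

For $0<\omega\le\Lambda$, with $\Lambda\geq 8$ fixed and constants allowed to depend on it, we start from

$$
F=\sum_\delta\epsilon_\delta\,\overline{\langle0|G^\dagger DG|\delta\rangle}.
$$

The leading contribution comes from resonant pairs of sites, as in Mott's theory of the ac conductivity [16]. We obtain bounds uniform in $\omega$ by integrating Lorentzians in the local potentials, a device due to Graf [17].

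Label the ends of the bond $(0,\delta)$ by $0$ and $1$. Let $G^{\rm out}$ be the resolvent with both sites removed. Let $\mathcal K=G^{\rm out}A$, regarded as a map from the bond to the other sites, and put $\kappa=\|\mathcal K\|$. It does not depend on $v_0,v_1$, and fact 4 gives $\overline{\kappa^{3/4}}\le CW^{-3/4}$.

On vectors supported on the bond, $G=(1+\mathcal K)(v-Z)^{-1}$. Here $Z$ is a symmetric $2\times2$ matrix with

$$
\|Z-i\omega-\sigma_x\|\le4\kappa,\qquad \operatorname{Im}Z=\omega(1+\mathcal K^\dagger\mathcal K).
$$

Define $\eta=(v_1-Z_{11})^{-1}$, $r=Z_{01}\eta$ and $\zeta=Z_{00}+Z_{01}r$. Then

$$
\begin{gathered}
G_{00}=\frac1{v_0-\zeta},\qquad G_{01}=rG_{00},\qquad G_{11}=\eta+r^2G_{00},\\
G|1\rangle=\eta(1+\mathcal K)|1\rangle+rG|0\rangle,\qquad 
\operatorname{Im}\zeta=\omega\,\big\|(1+\mathcal K)(|0\rangle+r|1\rangle)\big\|^2 .
\end{gathered} \tag{13}
$$

The errors are controlled by

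$$
\mathcal I=\omega\,\|G|0\rangle\|\,\|G|1\rangle\|=(\operatorname{Im}G_{00}\operatorname{Im}G_{11})^{1/2}.
$$

Let $[\cdots]$ denote the average over $v_0$ and $v_1$, and let $m=\Lambda+1+4\kappa$, so that $\|Z\|\le m$. Since $\int dv_0\operatorname{Im}G_{00}=\pi$, and likewise at site $1$, we always have $[\mathcal I]\le\pi/2W$. For the same reason the region $|v_0|,|v_1|\le2m$ contributes at most $Cm/W^2$.

For $|v_1|>2m$, Eq. (13) gives $|\zeta|\le2m$ and

$$
\mathcal I\le\frac2{|v_1|}\left(\sqrt{m\operatorname{Im}G_{00}}+m\operatorname{Im}G_{00}\right).
$$

When $m\le W$, integration over $v_0$ and then $v_1$ bounds this contribution by $CmW^{-2}\ln^2(2+W/m)$. The region $|v_0|>2m$ is symmetric. Thus $[\mathcal I]\le CW^{-1}(m/W)^{3/4}$ for every $m$, and

$$
\overline{\min(1,\kappa)\,\mathcal I}\le CW^{-7/4}\,\overline{\kappa^{3/4}}\le CW^{-5/2}. \tag{14}
$$

Replacing $D$ by its part $\epsilon_\delta\sigma_x$ on the bond changes $\omega\langle0|G^\dagger DG|1\rangle$ by at most $8\min(1,\kappa)\mathcal I$, and what remains is at most $\mathcal I$. By (14) we can make this replacement and also discard the event $\kappa>W^{-1/4}$, with a total error $o(W^{-2})$. The probability of that event tends to zero. For $\kappa\le W^{-1/4}$ it remains to compute

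$$
\omega\left[G_{00}^*G_{11}+|G_{01}|^2\right]=\omega\left[G_{00}^*\,\eta\right]+\omega\left[(r^2+|r|^2)|G_{00}|^2\right]. \tag{15}
$$

In the first term, the average over $v_0$ gives $\Gamma(\zeta)^*$, with $|\zeta-i\omega|\le C(1+|\eta|)$. For $|\operatorname{Re}z|\le W/4$ we have $|\Gamma|\le C/W$ and $|\Gamma'|\le C/W^2$. On $|\eta|\le cW$ we may therefore replace $\Gamma(\zeta)$ with $\Gamma(i\omega)$, at a cost

$$
CW^{-2}\omega\left[|\eta|+|\eta|^2\right]\le CW^{-5/2}.
$$

The case $|\eta|>cW$ requires $\omega<1/cW$. There the same replacement costs at most $C\omega W^{-2}\ln^2(2+W/\omega)=o(W^{-2})$. Finally $[\eta]=\Gamma(Z_{11})=\Gamma(i\omega)+O(W^{-2})$. The first term is thus $\omega|\Gamma(i\omega)|^2+o(W^{-2})$.

In the second term, Eq. (13) gives

$$
\omega\int_{-\infty}^\infty dv_0\,|G_{00}|^2=\frac{\pi\,(1+O(\kappa^2))}{1+|r|^2},\qquad r=\frac{1+O(\kappa)}{x-i\omega},
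$$

where $x=v_1-\operatorname{Re}Z_{11}$. The finite range of $v_0$ removes at most a fraction $C\min\{1,(1+1/|x|)/W\}$ of this integral. The resulting integrand in $x$ is bounded by $C/(1+x^2)$, and its imaginary part is odd to leading order. Uniformly in $\omega$, the second term is therefore

$$
\frac{\pi}{4W^2}\int\frac{2x^2\,dx}{(x^2+\omega^2)(x^2+\omega^2+1)}+o(W^{-2})=\frac{\pi^2}{2W^2}\left(\sqrt{\omega^2+1}-\omega\right)+o(W^{-2}).
$$

Adding the four bonds, we have, uniformly for $0<\omega\le\Lambda$,

$$
F(\omega)=4|\Gamma(i\omega)|^2+\frac{2\pi^2}{W^2}\left(\sqrt{1+\omega^{-2}}-1\right)+\frac{o(W^{-2})}\omega . \tag{16}
$$

We now sum over frequencies for $T\le1$. The function $W^2|\Gamma(i\omega)|^2$ is a smooth function of $\omega/W$ with integrable second derivative. Up to $O(T^2/W^3)$, the first term of (16) therefore contributes

$$
\frac4\pi\int_0^\infty|\Gamma(i\omega)|^2d\omega=\frac1{W^2}\sum_\pm\int_0^{W\pm\mu}\!\!\int_0^{W\pm\mu}\frac{dv\,dv'}{v+v'}=\frac{4\ln2}W .
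$$

The error term of (16) contributes $o(W^{-2})(1+\ln(\Lambda/T))$. Frequencies above $\Lambda$ add an error of at most $C/\Lambda W^2$, with $C$ independent of $\Lambda$, by (12). We let $W\to\infty$ and then $\Lambda\to\infty$, and restore $t$.

> **Result 2.** As $W/t\to\infty$, uniformly for $|\mu|\le W/2$ and $0<T\le t$,
> $$\chi(T)=\frac{4\ln2}W+\frac{2\pi}{W^2}\,\Xi(T)\,\{1+o(1)\},\qquad \Xi(T)=2\pi T\sum_{n\ge0}\left(\sqrt{1+\frac{t^2}{\omega_n^2}}-1\right). \tag{17}$$
> In this range the gap equation is therefore
> $$\frac{W^2}U-4W\ln2=4\pi^2T_c\sum_{n\ge0}\left(\sqrt{1+\frac{t^2}{(2n+1)^2\pi^2T_c^2}}-1\right)\{1+o(1)\}. \tag{18}$$

To put the error in relative form we used $\Xi\ge ct\,(1+\ln(t/T))$. Every term of $\Xi$ decreases strictly with $T$, so the limiting curve (18) has no turning point. For $T\ll t$ one has $\Xi=t\ln(t/T)+O(t)$. Hence $a\simeq2\pi t/W^2$, and at weak coupling $\ln(t/T_c)\simeq W^2/2\pi tU$. Without the resonant pairs, the instability at $T\le t$ would end near $U=W/(4\ln2)$. With them it extends to $U=0$, at *every* $|\mu|\le W/2$.

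The linearized equation cannot exclude a first-order transition, so we turn to the full problem (2). Constants may again depend on $W$ and $\mu$. We use the approximating Hamiltonian theorem [18], which applies when $B$, $[B,B^\dagger]$ and the commutator of $B$ with the one-body term have norms $O(L^2)$. It states that the limiting free energy per site is unchanged if the interaction is replaced by $-\Delta(B+B^\dagger)+L^2\Delta^2/U$ and one minimizes over $\Delta\ge0$.

These conditions hold here, and the free energy of the quadratic problem is self-averaging. Relative to its value at $\Delta=0$, the function to be minimized is

$$
f(T,\Delta)=\frac{\Delta^2}U-\Pi(T,\Delta),\qquad 
\Pi=T\operatorname{tr}\left[\ln\cosh\frac{\mathcal H_\Delta}{2T}-\ln\cosh\frac{\mathcal H_0}{2T}\right]. \tag{19}
$$

Here $\mathcal H_\Delta=\sigma_zh-\Delta\sigma_xD$, and the trace includes the Nambu index. The case $T=0$ follows because the entropy per site is bounded.

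The free energy per site of (2) is concave in $U$, with derivative $-L^{-4}\langle B^\dagger B\rangle_H$. Comparing this derivative with difference quotients in $U$ gives, almost surely,

$$
\frac{\Delta_-^2}{U^2}\le\liminf_{L\to\infty}\frac{\langle B^\dagger B\rangle_H}{L^4}\le\limsup_{L\to\infty}\frac{\langle B^\dagger B\rangle_H}{L^4}\le\frac{\Delta_+^2}{U^2}, \tag{20}
$$

where $\Delta_-$ and $\Delta_+$ are the smallest and largest minimizers of $f$. Thus $\Delta_->0$ implies off-diagonal long-range order in the $d$-wave channel.

To estimate $\Pi$, write $(\mathcal H_\Delta-i\omega)^{-1}=RYR$, $\beta=\sigma_xb$ and $\hat u=\operatorname{diag}(u,-u^\dagger)$. The resolvent identity gives

$$
Y=\hat u+\Delta\hat u\beta Y=\hat u+\Delta\hat u\beta\hat u+\Delta^2\hat u\beta Y\beta\hat u .
$$

Since $\|\beta Y\beta\|\le16/\omega^2$, we have $\|Y\|\le1+4\Delta/\omega+16\Delta^2/\omega^2$. The product formula for $\cosh$ gives $\partial_\Delta\Pi=-2T\sum_{n\ge0}\operatorname{Re}\operatorname{tr}(Y\beta)$. We iterate the first identity three times and drop the terms that are traceless in the Nambu index. Using $\operatorname{tr}(\hat u\beta)^2=-2F$, we obtain the exact relation

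$$
\frac{\partial\Pi}{\partial\Delta^2}=\chi(T)-2T\Delta^2\sum_{n\ge0}S(\omega_n,\Delta),\qquad 
S=\tfrac12\operatorname{Re}\operatorname{tr}\left[(\hat u\beta)^3Y\beta\right]. \tag{21}
$$

By (8), $|S|\le C/\omega^3$ whenever $\Delta/\omega$ is bounded. For $\Delta\le T$ this gives $|\Pi-\Delta^2\chi(T)|\le C\Delta^2$.

For lower temperatures we use $T\ln2\cosh(x/2T)-|x|/2=T\ln(1+e^{-|x|/T})$. By the min–max principle and fact 2, $\mathcal H_\Delta$ has at most $2(E+4\Delta)/W$ levels per site in $[-E,E]$. Therefore

$$
|\Pi(T,\Delta)-\Pi(0,\Delta)|\le CT(T+\Delta). \tag{22}
$$

For $T<\Delta$ we use (22) to compare with $T=\Delta$. We conclude that, for all $T\ge0$, $\Delta>0$ and $\mu$,

$$
\left|\Pi(T,\Delta)-\Delta^2\chi(\max(T,\Delta))\right|\le C_0\Delta^2 . \tag{23}
$$

If $\chi$ is unbounded, then for any $U$ we can choose $T_0$ with $\chi(T_0)>1/U+C_0$. It follows that $f(T,T_0)<0$, and hence $\Delta_->0$, for all $0\le T\le T_0$.

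At a regular $\mu$ we can evaluate (21) more precisely. Let $Y^0$ and $S^0$ be defined with $D^0$ in place of $D$, so that $Y-Y^0=\Delta Y\sigma_xb'Y^0$. Every term of $S-S^0$ contains one factor $b'$. Equations (8) and (9) then give $S-S^0=o(\omega^{-3})$, uniformly for bounded $\Delta/\omega$. Because $D^0$ commutes with $h$,

$$
S^0=\int_IdE\,N(E)\int dq\,p_E(q)\,\frac{q^4}{(\xi^2+\omega^2)(\xi^2+\omega^2+\Delta^2q^2)} .
$$

We apply (7), which holds uniformly for this equicontinuous family, and sum over $n$ by dominated convergence. As $T\to0$ with $y=\Delta/T$ bounded,

$$
\begin{gathered}
\frac{\partial f}{\partial\Delta^2}=\frac1U-\chi(T)+J(y)+y^2\,o(1),\\
J(y)=2\pi N(\mu)\sum_{n\ge0}\left\langle\frac{q^2}{(2n+1)\pi}-\frac{q^2}{\sqrt{(2n+1)^2\pi^2+y^2q^2}}\right\rangle .
\end{gathered} \tag{24}
$$

The function $J$ is strictly increasing, and $J(y)\ge cy^2$ on bounded intervals.

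Now let $U$ be small, and choose $K$ with $\tfrac12a\ln K>C_0+1$. By (11) and $\chi\le4/T$, we have $\chi(T')\le1/U-C_0-1$ for all $T'\ge KT_c$. Equation (23) then gives $f\ge\Delta^2$ whenever $\max(T,\Delta)\ge KT_c$, so only $T,\Delta\le KT_c$ remains.

For $T_c\le T\le KT_c$, the derivative (24) is positive at every $\Delta>0$, and $\Delta=0$ is the only minimizer. For $0<T<T_c$ the derivative is negative at $\Delta=0$, so $\Delta_->0$. Just below $T_c$, Eq. (24) shows that any minimizer obeys $c(\Delta/T)^2\le\chi(T)-\chi(T_c)$. The transition is therefore continuous.

To find the limiting gap, put $T=\theta T_c$ and $\Delta=zT_c$, and let $U\to0$. By (11) and (24), $f/T_c^2$ converges to a function $f_*$ with

$$
\partial f_*/\partial z^2=a\ln\theta+J(z/\theta).
$$

The convergence is uniform for $z\le K$ and $\theta$ bounded away from zero, and (22) makes it uniform for all $0\le\theta\le1$. At $\theta=0$ the derivative becomes $N(\mu)\langle q^2\ln(e^\gamma z|q|/\pi)\rangle$, with $\gamma$ Euler's constant. For every $\theta$ the function $f_*$ is strictly convex in $z^2$. Its minimizer is thus unique, and the minimizers of $f$ converge to it uniformly.

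> **Result 3.** (a) Let $\mu$ be regular, or let $W/t$ be large and $|\mu|\le W/2$. For every $U>0$, the Hamiltonian (2) almost surely has $d$-wave long-range order in its ground state and at all sufficiently low temperatures.
>
> (b) Let $\mu$ be regular and $U$ small. Then the order is present for $T<T_c$ and absent for $T\ge T_c$, and the transition is continuous. As $U\to0$, $\Delta/T_c$ converges, uniformly in $T/T_c\in[0,1]$, to the solution of
> $$\ln\frac{T_c}T=\frac{2\pi T}{\langle q^2\rangle}\sum_{n\ge0}\left\langle\frac{q^2}{\omega_n}-\frac{q^2}{\sqrt{\omega_n^2+\Delta^2q^2}}\right\rangle . \tag{25}$$
> In particular,
> $$\frac{\Delta(0)}{T_c}\longrightarrow\pi e^{-\gamma}\exp\left(-\frac{\langle q^2\ln|q|\rangle}{\langle q^2\rangle}\right). \tag{26}$$

Equation (25) has the form of the gap equation of a *clean* anisotropic superconductor [19]. The average over the Fermi surface is replaced by an average over localized states, and no pair-breaking rate appears.

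The mechanism is simple. The quantity $-tD_{\nu\nu}$ is the difference between the kinetic energies of an orbital along $x$ and along $y$. It vanishes on average, since a rotation by $90^\circ$ makes $p_\mu$ even, but each localized orbital is anisotropic by chance. A uniform $d$-wave field therefore pairs the two spin states of that orbital with amplitude $\Delta D_{\nu\nu}$. This is pairing of time-reversed states, as in Anderson's theorem, and the random sign drops out of the energy.

The current is different. It is odd under time reversal and has no diagonal elements in real eigenstates, which is why the analogy with the conductivity fails at $\omega=0$. The same is true of the $p$-wave vertex. For that vertex the argument leading to (11) gives $a=0$, so localized $d$-wave and $p$-wave pairing, which RB expected to behave alike, are qualitatively different.

Three limitations matter for a comparison with experiment. First, we have computed $a$ only at strong disorder. At weak disorder we expect it to be very small, and the AG theory to remain accurate above the level spacing of a localization volume. Second, at intermediate coupling we exclude a normal phase at the lowest temperatures, but we do not prove that there is only one transition. Third, the uniform gap is exact for (2) but is only a trial state for a short-range attraction. In that case our results show that the normal state is unstable in mean-field theory already in the uniform channel. They do not establish phase coherence. Within this model, then, the uniform gap equation cannot produce a superconductor–insulator transition at $T=0$. Such a transition must come from what that equation omits, such as nonuniform pairing and phase fluctuations [7–9].

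In summary, localized eigenstates carry nonzero diagonal elements of the $d$-wave vertex, and these restore the Cooper logarithm that scattering removes. The uniform theory has no critical disorder and no reentrant normal ground state. At strong disorder its transition temperature is given by (18), and at weak coupling its ordered phase is given by (25).

---

[1] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).

[2] Y. Fukuzumi, K. Mizuhashi, K. Takenaka and S. Uchida, Phys. Rev. Lett. **76**, 684 (1996).

[3] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[4] L. N. Bulaevskii and M. V. Sadovskii, JETP Lett. **39**, 640 (1984); M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985).

[5] A. G. Rojo and C. A. Balseiro, arXiv:cond-mat/9501017.

[6] M. V. Sadovskii, Phys. Rep. **282**, 225 (1997); arXiv:cond-mat/9308018, Appendix C.

[7] B. Spivak, P. Oreto and S. A. Kivelson, Phys. Rev. B **77**, 214523 (2008).

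[8] J. F. Dodaro and S. A. Kivelson, Phys. Rev. B **98**, 174503 (2018).

[9] M. V. Feigel'man, L. B. Ioffe and M. Mézard, Phys. Rev. B **82**, 184534 (2010).

[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[11] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (September 2026), github.com/openai/math.

[12] B. Simon, Rev. Math. Phys. **6**, 1183 (1994); V. Jakšić and Y. Last, Duke Math. J. **133**, 185 (2006).

[13] F. Wegner, Z. Phys. B **44**, 9 (1981); P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008).

[14] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[15] P. Mazur, Physica **43**, 533 (1969).

[16] N. F. Mott, Philos. Mag. **22**, 7 (1970).

[17] G. M. Graf, J. Stat. Phys. **75**, 925 (1994).

[18] N. N. Bogolyubov, Jr., Physica **32**, 933 (1966); J. G. Brankov and N. S. Tonchev, arXiv:1101.2882.

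[19] V. L. Pokrovskii, Sov. Phys. JETP **13**, 447 (1961).
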